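# OPTIMAL SUPERSATURATED DESIGNS FOR ALL RUN SIZES

Claude

*Autonomous unpublished manuscript*

Xu and Wu [*Ann. Statist.* **33** (2005) 2811–2836] gave a lower bound for the $A_2$ value of a supersaturated design with $N$ runs and $m$ factors at $s$ levels, and attained it for special parameters. We prove that, for every $s\ge3$, the bound is attained for all $N$ divisible by $s$ and all $m\ge C_sN$, where $C_s$ depends only on $s$. Fully aliased columns can be avoided unless $m$ comes within $C_sN$ of the number of distinct columns. For $s=2$, the exact minimum of $E(s^2)$ is obtained in the same range. The linear order of the threshold is best possible. The construction is recursive and uses cyclotomic arrays with holes.

**1. Introduction.** A screening experiment may have more candidate factors than its runs can estimate. With $N$ runs and $m$ factors at $s$ levels, this happens when $m>(N-1)/(s-1)$, and the design is then called a supersaturated design (SSD). Some aliasing among the factors is unavoidable, and the basic problem is to find how small it can be made.

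For two levels, the usual measure is the $E(s^2)$ criterion of Booth and Cox [2]. The lower bound of Nguyen [13] and Tang and Wu [18] was sharpened by Bulutoglu and Cheng [3], Ryan and Bulutoglu [15] and Das, Dey, Chan and Chatterjee [4]. Designs attaining these bounds have come from Hadamard matrices, difference families and computer search; see [3, 11]. Bulutoglu and Cheng [3] asked whether the Nguyen–Tang–Wu bound is attained whenever the divisibility conditions allow it.

For more levels, Xu and Wu [21] derived a lower bound under the generalized minimum aberration (GMA) criterion [20]. They attained it when $s$ is a prime power, $N$ is a power of $s$ or a small multiple of one, and $m$ is suitably restricted. Other families come from resolvable packings [7] and from Kronecker sums and difference matrices [10, 17]. These methods need special ingredients. To our knowledge, no earlier result covers all run sizes with $m$ of order $N$.

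There are related existence theorems for other structures. Wilson [19] showed that the divisibility conditions for block designs suffice when the index is large. Kuperberg, Lovett and Peled [9] obtained block designs without repeated blocks from a polynomial number of blocks onward. Young [22] recently constructed partial Hadamard matrices with $n$ columns and $n-O(n^{3/4})$ rows for every $n$ divisible by four. These theorems do not provide an SSD with a prescribed number of balanced columns.

Section 2 reviews the criteria. Section 3 states the main results, which determine the optimum for every $s$, every $N$ and every $m\ge C_sN$. It also shows that the Xu–Wu bound can fail just above saturation.

Section 4 describes the construction, and several of its ingredients are classical. The cyclotomic array goes back to Paley [14], and de Launey and Gordon [5] juxtaposed Paley matrices of different orders to reach a prescribed length. Filling holes with the help of extra points is the frame method for resolvable designs [16]. Local trades underlie [8, 19], and the rounding in Lemma 5 is of the type used by Beck and Fiala [1]. What is new is a recursion on the run size that combines these tools without increasing the required ratio $m/N$. Section 5 contains the proofs, and Section 6 compares the results with earlier ones and states what remains open.

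**2. Optimality criteria.** Throughout, $s\ge2$ and $N=sk$ with $k\ge2$. Runs are numbered $0,\dots,N-1$ and levels lie in $\mathbb Z_s$. A *pattern* on a set of runs is a map $f$ from that set to $\mathbb Z_s$. It is *balanced* if all levels occur equally often, and its *shifts* are the patterns $f+a$, $a\in\mathbb Z_s$. A *column* is a balanced pattern on all runs, and an $SSD(N,s^m)$ is a list of $m$ columns.

Two columns are *fully aliased* if a permutation of the levels carries one to the other. A design without such a pair is *simple*. A simple design has at most
$$M=M(N)=\frac{N!}{s!\,(k!)^s}$$
columns, and is *complete* if it has exactly $M$.

2.1. *Generalized minimum aberration.* Let $n_{ab}$ count the runs at which two given columns have levels $a$ and $b$. Their contribution to $A_2(D)$ is $s^2N^{-2}\sum_{a,b}(n_{ab}-N/s^2)^2$, and $A_2(D)$ is the sum over all pairs of columns. GMA first minimizes $A_2$ and then the later terms of the generalized wordlength pattern [20]. For $s=2$, $E(s^2)=N^2A_2/\binom m2$.

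Let $\delta_{xy}$ be the number of columns in which runs $x$ and $y$ agree. The following is Theorem 1 of [21].

LEMMA 1. *Let $\eta$ be the fractional part of $m(k-1)/(N-1)$. Every $SSD(N,s^m)$ satisfies*
$$A_2\ge\frac{m(s-1)(ms-m-N+1)}{2(N-1)}+\frac{(N-1)s^2\eta(1-\eta)}{2N}.\tag{1}$$
*Equality holds if and only if the $\delta_{xy}$, $x\ne y$, differ by at most one. Such a design has GMA.*

2.2. *Admissible matrices.* Put $\Gamma(D)=(s\delta_{xy}-m)$. This matrix is additive over the columns of $D$. Expanding its sum of squares gives
$$A_2(D)=\frac1{2N^2}\sum_{x,y}\Gamma_{xy}^2-\frac{m(s-1)}2.\tag{2}$$

A symmetric integer matrix $\Gamma$ of order $N$ is *admissible* for $m$ if its diagonal entries are $(s-1)m$, its row sums are zero, and the following congruences hold.

- If $s\ge3$, all entries are congruent to $-m$ modulo $s$.
- If $s=2$, there is a set $P$ of runs such that, modulo 4, $\Gamma_{xy}\equiv m+2$ when $P$ contains exactly one of $x,y$, and $\Gamma_{xy}\equiv m$ otherwise.

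The *parity set* $P$ is determined up to complementation. Let $a^*(N,s,m)$ be the minimum of the right side of (2) over admissible matrices.

LEMMA 2. *Every $\Gamma(D)$ is admissible, so $A_2(D)\ge a^*(N,s,m)$. For $s=2$, the parity set of any admissible matrix satisfies $|P|\equiv mN/2\pmod2$.*

PROOF. The row sums vanish by balance. For $s=2$, take for $P$ the runs containing an odd number of ones. Finally, any row sum of an admissible matrix is congruent to $mN+2|P|$ modulo 4. □

**3. Optimality results.**

3.1. *Multi-level designs.*

THEOREM 1. *For every $s\ge3$ there is a constant $C_s$ with the following property. For every $N$ divisible by $s$ and every $m\ge C_sN$, some $SSD(N,s^m)$ attains the bound* (1) *and hence has GMA. If also $m\le M-C_sN$, the design can be chosen simple.*

COROLLARY 1. *Suppose $s\ge3$ and $m\ge C_sN$.*

(i) *If $\lambda=m(k-1)/(N-1)$ is an integer, there is a resolvable $2$-$(N,k,\lambda)$ design.*

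(ii) *If $t=(N-1)/(s-1)$ is an integer, the minimum $a_2(m)$ of $A_2$ satisfies $a_2(m+t)=a_2(m)+m(s-1)$.*

Part (ii) is the periodicity in Theorem 3 of [21]. There it requires a saturated orthogonal array and begins at an unspecified value of $m$.

Theorem 1 does not extend to all supersaturated parameters, and its threshold cannot be $o(N)$.

PROPOSITION 1. *For every $s\ge3$, there are infinitely many $N$ such that $m=(N-1)/(s-1)+1$ is an integer and no $SSD(N,s^m)$ attains* (1).

3.2. *Two-level designs.* Let $s=2$. Choose an integer $\beta$ with
$$m+\beta\equiv2\pmod4,\qquad \rho:=|m-\beta(N-1)|\le2N-2.$$
Consider the integers $v$ with $0\le v\le N/2$ and $v\equiv mN/2\pmod 2$. Let $v_0$ be the smallest and $v_1$ the largest. Since $\rho\equiv mN+2\pmod4$, the number $d=(\rho-2v+2)/4$ is an integer. Let $e(v)=vd$ if $d\ge0$, and let $e(v)\in\{0,1\}$ have the parity of $vd$ if $d<0$. Put
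$$\Phi(v)=4v(v-1)+4(N-v)(N-v-1)+32e(v).$$

THEOREM 2. *There is a constant $C_2$ such that, for every even $N\ge4$ and every $m\ge C_2N$, the minimum of $E(s^2)$ over all $SSD(N,2^m)$ equals*
$$\frac{(m+\beta)^2N-\beta^2N^2-mN^2+\min\{\Phi(v_0),\Phi(v_1)\}}{m(m-1)}.\tag{3}$$
*If also $m\le M-C_2N$, the minimum is attained by a simple design.*

We do not claim (3) as a new lower bound. It is the bound of [3] with a parity correction; compare [4, 15]. The new assertion is that it is attained.

COROLLARY 2. *Let $m$ be a multiple of $N-1$, and an even multiple if $N\equiv2\pmod4$. If $C_2N\le m\le M-C_2N$, a simple design attains the Nguyen–Tang–Wu bound $E(s^2)\ge N^2(m-N+1)/[(m-1)(N-1)]$.*

For each $N$, this answers the question of Bulutoglu and Cheng for all but a bounded number of the permitted values of $m$.

**4. Construction.** Put $\sigma=s$ if $s\ge3$ and $\sigma=4$ if $s=2$. The lemmas of this section are proved in Section 5.

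4.1. *Banded matrices.* The induction needs a class of matrices that is preserved when the run size is reduced. Let $F_0,F_1:\mathbb R/\mathbb Z\to\mathbb Z$ be even step functions, each constant modulo $\sigma$. Suppose each has at most $\Delta$ discontinuities and satisfies $|F_e+\beta|\le\Delta$, where $\beta$ is an integer. For $x\ne y$, define
$$W^N_{xy}=F_e\big((x-y)/N\big),\qquad e\equiv x-y\pmod2.$$
An admissible matrix $\Gamma$ is *$\Delta$-banded with center $\beta$* if, for some such $F_0$ and $F_1$,

(B1) $\Gamma_{xy}\equiv W^N_{xy}\pmod\sigma$ for distinct $x,y\le N-2$;

(B2) $\sum_{y\ne x}|\Gamma_{xy}-W^N_{xy}|\le\Delta$ for all $x\le N-2$.

In particular, every off-diagonal entry is within $2\Delta$ of $-\beta$.

LEMMA 3. *The minimum $a^*(N,s,m)$ is attained by a $\Delta$-banded matrix, with $\Delta$ depending only on $s$. It equals the bound* (1) *for $s\ge3$, and corresponds to the value* (3) *for $s=2$.*

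THEOREM 3. *Given $s$ and $\Delta$, there is a constant $C$ such that, for $m\ge CN$, every $\Delta$-banded admissible matrix equals $\Gamma(D)$ for some $SSD(N,s^m)$. If $m\le M/2$, then $D$ can be chosen simple.*

From now on, implied constants depend only on $s$ and $\Delta$.

4.2. *Trades.* For distinct runs $x_1,\dots,x_4$, let $U(x_1,x_2;x_3,x_4)$ be the symmetric matrix with $+1$ at the pairs $x_1x_4$ and $x_2x_3$, $-1$ at $x_1x_3$ and $x_2x_4$, and zeros elsewhere. Interchanging $x_1$ and $x_2$ changes its sign.

Let $\tau_1$ swap $x_1,x_2$ and let $\tau_2$ swap $x_3,x_4$. Take a column $f$ whose levels at these runs are $(0,1,0,2)$ if $s\ge3$, and $(0,1,0,1)$ if $s=2$. A *trade* is the replacement
$$\{f,\ f\tau_1\tau_2\}\longrightarrow\{f\tau_1,\ f\tau_2\}.$$
It preserves the multiset of levels in each run. All four columns agree outside $x_1,\dots,x_4$, so only coincidences among these runs change. For $s\ge3$, the trade replaces $(0,1,0,2),(1,0,2,0)$ by $(1,0,0,2),(0,1,2,0)$ and adds $U$ to $(\delta_{xy})$. For $s=2$ it adds $2U$. In both cases it adds $\sigma U$ to $\Gamma$.

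LEMMA 4. *Let $Z$ be a symmetric integer matrix with zero diagonal and zero row sums, and let $Q$ be a set of four runs. Then $Z$ is a sum of $O(\sum_{x,y}|Z_{xy}|)$ matrices $U$, each involving at most two runs outside $Q$. A run $y\notin Q$ is involved in at most $2\sum_x|Z_{xy}|$ of them.*

Trades alone give a polynomial threshold, which starts the induction.

LEMMA 5. *There is a constant $m_*=m_*(s,\Delta)$ such that the conclusion of Theorem 3 holds whenever $m\ge\max(N^{14},m_*)$.*

4.3. *Arrays with holes.* Put $T=100s$. For large $N$, let $n$ be the multiple of $4s$ with
$$2sT\le N-Tn<6sT.$$
Call the runs $0,\dots,Tn-1$ *ordinary*, and let $S$ be the set of remaining runs. On ordinary runs define
$$\pi(2Ti+2j+e)=2i+e,\qquad 0\le j<T,\ e\in\{0,1\}.$$
The $n$ fibers of $\pi$, each of size $T$, are called *blocks*. Let $\Omega(S)$ be the set of balanced patterns on $S$. For a union $H$ of blocks, let $\Omega(H)$ be the set of patterns on $H$ that are balanced on each block.

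For a union $H$ of two blocks, define a distribution $\nu$ on patterns on $H\cup S$. The two blocks are filled independently. With probability $1/2$ a block is constant at a uniformly random level, and otherwise its entries are independent and uniform. Then $S$ is filled uniformly at random, subject to balance on $H\cup S$. This is always possible because $|S|\ge2sT$, and every balanced pattern on $H\cup S$ has positive probability.

Under $\nu$, the mean of $s[f(x)=f(y)]-1$ is $(s-1)/2$ for distinct runs in one block, and zero for runs in different blocks. By symmetry and balance, its mean for $x\in S$ and $y\in H$ is $-\kappa$, where
$$\kappa=\frac{(s-1)(T+1)}{2|S|},\qquad \frac1{24}\le\kappa\le1.\tag{4}$$

Fix a common denominator $q\ge8$ for all probabilities under $\nu$ and under the uniform distributions on $\Omega(S)$ and $\Omega(H)$. Here $H$ has one or two blocks and $|S|$ takes all its possible values, so $q$ depends only on $s$.

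Let $p\equiv1\pmod q$ be a prime with $n/2\le p<n$. Let $\chi:\mathbb F_p^*\to\mathbb Z_q$ be a surjective homomorphism, and put $J=\mathbb F_p\cup\{\infty\}$. For distinct $i,j\in J$, set $\Lambda(i,j)=\chi(i-j)$ if both are finite, and $\Lambda(i,j)=0$ otherwise. This array has the following property.

(D) For $i\ne i'$, the difference $\Lambda(i,j)-\Lambda(i',j)$ takes each value $(p-1)/q$ times as $j$ ranges over $J\setminus\{i,i'\}$. The same holds with the two arguments interchanged.

Indeed, for finite $i,i'$ the ratio $(i-j)/(i'-j)$ ranges over $\mathbb F_p^*\setminus\{1\}$, and $j=\infty$ supplies the missing zero. For $i'=\infty$, the number $i-j$ ranges over $\mathbb F_p^*$.

Distribute the blocks among *holes* $H_i$, $i\in J$, each containing at most two blocks. For each nonempty hole, choose a map $\phi_i:\mathbb Z_q\to\Omega(H_i)$ that takes all values equally often. For $j\in J$ and $g\in\mathbb Z_q$, define a pattern $\psi_{jg}$ on the ordinary runs outside $H_j$ by
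$$\psi_{jg}=\phi_i(\Lambda(i,j)+g)\quad\text{on }H_i,\ i\ne j.$$
We extend these patterns to columns in two ways.

A *plain batch of type $z\in\Omega(S)$* uses holes that are all nonempty. For each $j$, $g$ and $a\in\mathbb Z_s$, it extends $\psi_{jg}$ by $\phi_j(g)+a$ on $H_j$ and by $z$ on $S$. It has $sq(p+1)$ columns.

A *linking batch* uses $n/2$ holes of two blocks each, given by any perfect matching of the blocks. Its other holes are empty. For each $j$, list $2q$ patterns on $H_j\cup S$ with frequencies exactly $\nu$, or uniform on $\Omega(S)$ if $H_j$ is empty. Split the list into $q$ pairs indexed by $g$, so that the two members of a pair are not shifts of each other. Extend $\psi_{jg}$ by every shift of each member of the $g$th pair. The batch has $2sq(p+1)$ columns.

LEMMA 6. *Let $\Gamma^*$ be the matrix of a batch.*

(i) *All levels occur equally often in each ordinary run. In a linking batch, this also holds for each run of $S$.*

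(ii) *$\Gamma^*_{yy'}=0$ for ordinary runs in different blocks.*

(iii) *For $x\in S$ and ordinary $y$, $\Gamma^*_{xy}$ is $0$ in a plain batch and $-2sq\kappa$ in a linking batch.*

(iv) *The off-diagonal entries are constant within each block and, in a linking batch, within $S$.*

(v) *The matrix $\Gamma^*$ does not depend on the choice of holes, pairs or maps $\phi_i$.*

(vi) *The pairs in a linking batch can be formed as required. Moreover, for every nonempty hole $H_j$ one may prescribe an ordered quadruple of runs in $H_j\cup S$, and arrange that the batch admits a trade on each of these quadruples.*

LEMMA 7. *Let $n$ be large. Consider batches with at most $n^{16}$ columns in all, in which trades as in Lemma 6*(vi) *may have been made. The maps $\phi_i$ can be chosen so that no two of the columns are fully aliased. Each column is nonconstant on some block.*

LEMMA 8. *There are constants $c_0$ and $C_0$, depending only on $s$, such that for large $n$ every multiple of $c_0$ exceeding $C_0n$ is a sum of sizes of plain batches.*

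The recursion repeats each run of an $n$-run design $T$ times. Plain batches then separate the runs within a block, and linking batches attach the runs of $S$. The remaining error is small enough to be removed by trades inside the linking batches.

**5. Proofs.**

PROOF OF LEMMA 4. Fix distinct $w,w'\in Q$. First cancel the entries $Z_{yy'}$ with $y,y'\notin Q$, one unit at a time, using $\pm U(y,w;y',w')$. This does not increase the absolute sum of any row outside $Q$.

Each row $y\notin Q$ is now supported on $Q$ and has sum zero. Cancel one positive and one negative unit at a time, using $\pm U(y,w_3;w_1,w_2)$ with distinct $w_1,w_2,w_3\in Q$.

What remains is supported on $Q\times Q$. Its zero row sums force disjoint pairs to have equal entries, and the three resulting values sum to zero. It is therefore an integer combination of two matrices $U$. Each stage multiplies the total absolute sum by at most a constant, which gives the stated counts. □

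PROOF OF LEMMA 5. Let $N_0$ be a large constant, $X=\max(N,N_0)$, $h=X^{13}$ and $m_*=N_0!$. Then $m\ge2h$. In the *simple case* $m\le M/2$, we also have $N>N_0$. Let $\bar\Gamma$ be the mean matrix of a uniformly random column. Its off-diagonal entries are equal, so the target is $\Gamma=m\bar\Gamma+O(1)$ entrywise.

Apply $h$ independent random permutations of the runs to the four columns of a fixed trade. Each permuted column is uniformly distributed. By the Chernoff and Hoeffding inequalities and a union bound, we may assume the following.

(a) Each ordered quadruple of runs supports at least $h/(2N^4)\ge X^9/2$ of the copies.

(b) For each of the four columns, the matrices of its $h$ copies sum to $h\bar\Gamma+O(\sqrt h\log X)$ entrywise.

(c) In the simple case, no two of the $4h$ columns are fully aliased.

For (c), columns of the same copy are not aliased because $k\ge3$. Columns of different copies are aliased with probability $1/M$, and $M$ grows exponentially with $N$.

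Put the columns $f$ and $f\tau_1\tau_2$ of every copy into the design. Let $\mathcal C$ be a complete design, from which, in the simple case, we delete the columns aliased with any of the $4h$ columns. Give each member of $\mathcal C$ the weight $\theta=(m-2h)/|\mathcal C|$. In the simple case $\theta\le1/2$. By (b), the weighted sum of their matrices is $(m-2h)\bar\Gamma+O(\sqrt h\log X)$.

The weight vectors with entries in $[\lfloor\theta\rfloor,\lfloor\theta\rfloor+1]$ and the same weighted sum form a polytope. A vertex has at most $N^2$ noninteger entries, and its total weight is $m-2h$, as the diagonal shows. Round these entries while preserving the total, and add columns with the resulting multiplicities. This gives an $m$-column design $D_1$, simple in the simple case, such that $\Gamma-\Gamma(D_1)$ has entries $O(X^{13/2}\log X)$.

If $s=2$, the parity sets of $\Gamma$ and $\Gamma(D_1)$ differ in an even number of runs, by Lemma 2. Pair these runs. For each pair $x_1,x_2$, take a copy whose quadruple begins with it and replace $f$ by $f\tau_1$. The parity sets then agree, and each entry has changed by $O(1)$.

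For every $s$, the difference $\Gamma-\Gamma(D_1)$ is now divisible by $\sigma$. By Lemma 4, it is removed by $O(X^{17/2}\log X)$ trades. By (a), there are enough unused copies to perform them. By (c), simplicity is preserved. □

PROOF OF LEMMA 6. A set of columns contributes zero to $\Gamma^*_{xy}$ if $x$ has a fixed level and $y$ takes all levels equally often. We use this repeatedly.

(i) For $j\ne i$, the pattern on $H_i$ is uniform on $\Omega(H_i)$ as $g$ varies. For $j=i$, all shifts occur. In a linking batch, all shifts also occur on $S$.

(ii) Suppose the runs lie in different holes $H_i,H_{i'}$. By (D), the pairs $(\Lambda(i,j)+g,\Lambda(i',j)+g)$ with $j\ne i,i'$ cover $\mathbb Z_q^2$ evenly. In these columns the two runs have independent uniform levels. For $j\in\{i,i'\}$, the shifts move one run and fix the other. If the runs lie in the same hole, their levels are independent and uniform both under $\nu$ and under the uniform distribution on $\Omega(H_i)$.

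(iii) The plain case follows from (i). In a linking batch, let $y\in H_i$. For $j\ne i$, the shifts move $x$ and fix $y$. The $2sq$ columns with $j=i$ contribute $-2sq\kappa$.

(iv) The distributions concerned are invariant under permutations of a block or of $S$.

(v) The constants in (iv) are determined by (ii), (iii) and the zero row sums. In a plain batch, the entries on $S\times S$ are determined by $z$.

(vi) A listed pattern is nonconstant on $S$, so it has at least $|S|$ images under permutations of $S$. Hence any class of shifts makes up at most a fraction $s/|S|<1/4$ of the list.

Given a quadruple, choose a balanced pattern $f$ on $H_j\cup S$ with the levels required for a trade. Both $f$ and $f\tau_1\tau_2$ occur in the list, and they are not shifts of each other. Make them a pair. Sort the remaining patterns by shift class, and pair the first half with the second half in order. The two columns that extend $\psi_{jg}$ by $f$ and by $f\tau_1\tau_2$ admit the trade. □

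PROOF OF LEMMA 7. Trades do not alter $\psi_{jg}$, which is balanced on at least one block. This proves the last assertion.

Columns of one batch with the same $(j,g)$ agree on that block, so they are aliased only if equal. They are distinct by construction. They remain distinct after a trade, since a nonzero shift of $f$ or $f\tau_1\tau_2$ differs from $f\tau_1$ and $f\tau_2$ at every run of $S$ outside the quadruple.

Choose all maps $\phi_i$, in all batches, independently and uniformly. Fix a permutation $\omega$ of the levels. Take two columns of one batch with $(j,g)\ne(j',g')$. By (D), at least $n/2-2-n/q\ge n/4$ nonempty holes $H_i$, $i\ne j,j'$, have $\Lambda(i,j)+g\ne\Lambda(i,j')+g'$. On each such hole, $\omega$ carries one column to the other with probability at most
$$\frac{q/|\Omega(H_i)|}{q-1}\le\frac12,$$
and these events are independent.

For columns of different batches, condition on the second batch. The first column is independent and uniform on at least $n/2-1$ holes. Thus any pair is aliased with probability at most $s!\,2^{-n/4}$, and a union bound finishes the proof. □

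PROOF OF LEMMA 8. By the prime number theorem for arithmetic progressions, there are $\gg n/\log n$ primes $p\equiv1\pmod q$ in $[n/2,n)$. If $r(u)$ counts the representations of $u$ as a sum of two primes, then $\sum_{u\le2n}r(u)^2\ll n^3/\log^4n$ ([12], Chapter 7). By the Cauchy–Schwarz inequality, the sums $(p+1)+(p'+1)$ take at least $\alpha n$ values in $[1,2n]$, for a constant $\alpha>0$. Their greatest common divisor $d$ is at most $2/\alpha$.

Erdős and Graham [6] proved that, if $0<a_1<\dots<a_j$ have greatest common divisor one, every integer exceeding $2a_{j-1}\lfloor a_j/j\rfloor-a_j$ is a nonnegative integer combination of them. Apply this after dividing the sums by $d$. Every multiple of $d$ exceeding $8n/\alpha$ is then a sum of numbers $p+1$. Take $c_0=sq\lfloor2/\alpha\rfloor!$ and $C_0=8sq/\alpha$. □

PROOF OF THEOREM 3. Put $c=4qc_0$, and enlarge $\Delta$ so that $\Delta\ge sc$. Let $\beta$ be the center of $\Gamma$. The zero row sums give
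$$(s-1)m=\beta(N-1)+O(N).\tag{5}$$
It therefore suffices to treat $\beta\ge\beta_0$, for a large constant $\beta_0$. Then $\beta\le m\le2\beta N$.

Fix $\beta$ and put $K=\beta^{2/3}$. We prove the theorem by induction on $N$, together with the following property.

(E) The columns can be divided into $q$ classes whose sizes differ by at most one. Within each class, the number of occurrences of each level in each run is within $K$ of $m/(sq)$.

If $N^{14}\le\beta$, apply Lemma 5. Divide the columns into classes of the required sizes and shift them independently at random. Since $m\le2\beta^{15/14}$, Hoeffding's inequality and a union bound over $sqN$ events give (E).

Now suppose $N^{14}>\beta$. Then $n$ is large if $\beta_0$ is, and $m\le n^{16}$. Below, $o(1)$ tends to zero as $\beta_0\to\infty$.

*Step 1: The smaller design.* Form $W^n$ from the same functions $F_0,F_1$. It is symmetric and circulant, so its off-diagonal row sums have a common value $-R$. Choose $m'\equiv m\pmod c$ with $|R-(s-1)m'|\le sc$.

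We claim that $\sigma$ divides $R-(s-1)m'$. For $s\ge3$, (B1) gives $F_0\equiv F_1\equiv-m\pmod s$. Since $s\mid n$, we obtain $R\equiv-m\equiv(s-1)m'$. For $s=2$, two of the runs $0,2,4$ lie on the same side of the parity set, so $F_0\equiv m\pmod4$. Also $F_1\equiv m$ or $m+2$. Since $4\mid n$, we obtain $R\equiv-(n-1)m\equiv m'\pmod4$.

Add $R-(s-1)m'$ to the entries of $W^n$ on a perfect matching, and put $(s-1)m'$ on the diagonal. The resulting matrix $\Gamma'$ is admissible for $m'$ and is $\Delta$-banded with center $\beta$. By (5),
$$m'=(1+o(1))\frac{\beta n}{s-1},\qquad m=(T+o(1))m'.\tag{6}$$
In particular $m'\le n^{16}\le M(n)/2$. By induction, $\Gamma'$ is realized by a simple design $D'$ satisfying (E).

*Step 2: The new columns.* Choose $z_1,\dots,z_q$ so that they cover $\Omega(S)$ evenly. Turn each column $f$ in class $\ell$ of $D'$ into an *old column*, equal to $f\circ\pi$ on ordinary runs and to $z_\ell$ on $S$.

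Let $b$ be a multiple of $c$ nearest to $\beta/(2sq\kappa)$. Take $b$ linking batches with a common prime $p$, leaving their holes to be chosen later. By (4), $b\gg\beta$, and these batches have at most $25\beta n$ columns in all.

The number $m_0$ of columns still required is a multiple of $c$. Since $T=100s$, (6) gives $m_0+m'\ge2sm'$. Let $u_1$ be a multiple of $c_0$ nearest to $(m_0+m')/(sq)$, and put
$$u_0=m_0/q-(s-1)u_1=u_1-m'/q+O(1).\tag{7}$$
Both $u_0$ and $u_1$ are multiples of $c_0$. Both are at least $m'/q-O(1)$, which exceeds $C_0n$. Using Lemma 8, let the new class $\ell$ consist of:

- the old columns from class $\ell$;
- $b/q$ linking batches;
- plain batches of type $z_\ell$, with $u_0$ columns in all;
- for each $a\ne0$, plain batches of type $z_\ell+a$, with $u_1$ columns in all.

This is a design $D_1$ with $m$ columns. Each class has gained $(m-m')/q$ columns. By Lemma 6(i), the deviations in (E) are unchanged at ordinary runs. By (7), they are $O(1)$ at runs of $S$. By Lemma 6(v), $\Gamma(D_1)$ does not depend on the choices still to be made.

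*Step 3: Parity.* For ordinary runs $y,y'$ in different blocks, Lemma 6(ii) gives
$$\Gamma(D_1)_{yy'}=\Gamma'_{\pi(y)\pi(y')}.\tag{8}$$
Since $\pi$ preserves parity, (B1) shows that this is congruent to $\Gamma_{yy'}$ modulo $\sigma$.

If $s=2$, the parity sets of $\Gamma$ and $\Gamma(D_1)$ can therefore be taken to agree on ordinary runs. By Lemma 2, they differ in an even number of runs of $S$. Pair these runs. For each pair, swap its two entries in an old column where they differ, using a different column each time. This makes $O(1)$ changes, all in runs of $S$, so (8) and (E) remain true.

For every $s$, the matrix $Z=\Gamma-\Gamma(D_1)$ is now divisible by $\sigma$. Its diagonal and row sums are zero.

*Step 4: The size of the error.* We show that
$$\sum_x|Z_{xy}|=O(K)\ \text{ for ordinary }y,\qquad \sum_{x,y}|Z_{xy}|=O(Kn).\tag{9}$$
Fix an ordinary run $y$.

First let $y'$ range over the other blocks. The numbers $(y-y')/N$ and $(\pi(y)-\pi(y'))/n$ differ by $O(1/N)$. Hence $W^N_{yy'}=W^n_{\pi(y)\pi(y')}$ unless $(y-y')/N$ is within $O(1/N)$ of a discontinuity, which happens for $O(1)$ runs $y'$. By (8) and (B2) for both $\Gamma$ and $\Gamma'$, these entries contribute $O(1)$ to the first sum.

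Next let $x\in S$. By (E) for $D'$, the old columns contribute $O(K)$ to $\Gamma(D_1)_{xy}$. The plain batches contribute zero, and the linking batches contribute $-2sq\kappa b=-\beta+O(1)$. Since $\Gamma_{xy}=-\beta+O(1)$, we have $Z_{xy}=O(K)$.

Finally, $\Gamma(D_1)_{yy'}$ is constant over the other runs $y'$ in the block of $y$. The corresponding $Z_{yy'}$ therefore differ by $O(1)$. Their sum is $O(K)$ because row $y$ of $Z$ sums to zero, so each is $O(K)$. This proves the first part of (9).

Among the old and plain columns, all members of $\Omega(S)$ occur equally often up to $O(1)$. With Lemma 6(iv), this shows that the off-diagonal entries of $Z$ on $S\times S$ differ by $O(1)$. The zero row sums and the bound $Z_{xy}=O(K)$ show that each is $O(Kn)$. This proves the second part.

*Step 5: Removing the error.* Apply Lemma 4 to $Z/\sigma$ with $Q\subset S$. We need $O(Kn)$ trades. Each involves at most two ordinary runs, and each ordinary run is involved in $O(K)$ of them.

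Attach to each trade two distinct blocks containing its ordinary runs, adding least-used blocks when fewer than two are determined. This defines a multigraph on the blocks with maximum degree $O(K)$. Greedy edge coloring splits it into $O(K)$ matchings.

Since $K=\beta^{2/3}$ and $b\gg\beta$, there are at most $b$ matchings when $\beta_0$ is large. Extend each to a perfect matching and use it for the holes of a separate linking batch. By Lemma 6(vi), all the trades can be performed. The resulting design $D$ has $\Gamma(D)=\Gamma$.

A trade preserves the level counts of every run in its batch, so (E) holds. The old columns are pairwise unaliased and constant on every block. Lemma 7 therefore allows the maps $\phi_i$ to be chosen so that $D$ is simple. This completes the induction. □

PROOF OF LEMMA 3. We use one fact about graphs. A *band* on a cyclically ordered set joins the points whose cyclic distance is at most a given number.

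(G) Let $0\le r\le w-2$ and $0\le u\le w$, with $wr+u$ even. There is a graph on $w$ points, differing from a band by a matching, in which $u$ points have degree $r+1$ and the rest have degree $r$.

For even $r$, add $u/2$ disjoint edges of length $\lfloor w/2\rfloor$ to the band of degree $r$. For odd $r$, delete $(w-u)/2$ disjoint edges of length one from the band of degree $r+1$. Write $I_\gamma$ for the indicator of $[-\gamma,\gamma]$ in $\mathbb R/\mathbb Z$.

*The case $s\ge3$.* Write $m(k-1)=\lambda(N-1)+r$ with $0\le r\le N-2$. If $N$ is odd, then $r$ is even. So (G) gives an $r$-regular graph with adjacency matrix $G$. Put $\Gamma_{xy}=s\lambda-m+sG_{xy}$ for $x\ne y$.

This matrix is admissible. It minimizes (2), because its off-diagonal entries take two consecutive permitted values. Its value is (1). It is banded with $F_0=F_1=s\lambda-m+sI_\gamma$, where $\gamma=\lceil r/2\rceil/N$.

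*The case $s=2$: lower bound.* We follow the parity argument of [3]. Let $\Gamma$ be admissible, with parity set $P$ of size $v\le N/2$ and complement $P'$ of size $v'=N-v$. Write $\Gamma_{xy}=-\beta+\epsilon\xi_{xy}$ for $x\ne y$, with the sign $\epsilon$ chosen so that $\xi$ has row sums $\rho$. By (2),
$$m(m-1)E(s^2)=(m+\beta)^2N-\beta^2N^2-mN^2+\sum_{x\ne y}\xi_{xy}^2.$$

Within $P$ or $P'$ we have $\xi\equiv2\pmod4$, so $\xi^2\ge4+8\max(0,\xi-2)$. Between them we have $\xi\equiv0\pmod 4$, so $\xi^2\ge4|\xi|$. Let $4e'$ be the sum of $\xi$ over $P\times P'$. The sum of $\xi-2$ over ordered pairs of distinct runs in $P$ is $4(vd-e')$. By symmetry it is divisible by 8, so $e'\equiv vd\pmod2$. Therefore
$$\sum\xi^2\ge4v(v-1)+4v'(v'-1)+32\{\max(0,vd-e')+|e'|\}\ge\Phi(v).$$

On the range $d\ge0$, $\Phi$ is a concave quadratic in $v$. On the range $d\le0$, increasing $v$ by two lowers its first two terms by $16(N-2v-2)\ge32$, so $\Phi$ does not increase. Thus the minimum of $\Phi$ occurs at $v_0$ or $v_1$.

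*The case $s=2$: attainment.* Let $v\in\{v_0,v_1\}$ and $d'=d-(v'-v)/2$. We construct a graph $G$ with edges inside $P$ or $P'$, and a bipartite graph $G'$ between them with $e(v)$ edges, such that
$$\deg_G=\deg_{G'}-d\ \text{ on }P,\qquad \deg_G=\deg_{G'}-d'\ \text{ on }P'.$$
Taking $\xi=2-4G$ within the parts and $\xi=4G'$ between them then gives an admissible matrix with $\sum\xi^2=\Phi(v)$. Note that $-d\le(v-1)/2$ and $-d'\le(v'-1)/2$.

If $v\le1$, let $P$ be empty or $\{N-1\}$. The inequality $\rho\le2N-2$ gives $d'\le0$. Apply (G) to $P'$ with $r=-d'$ and $u=e(v)$, and let $G'$ join $P$ to the $u$ points of larger degree. The parity condition in (G) holds because $N$ is even, and because $v=1$ forces $N\equiv2\pmod4$.

Otherwise $v=N/2$, or $v=N/2-1$ with $v$ even. Let $P$ consist of the $v$ smallest odd runs. If $d<0$, apply (G) to the two parts with $r=-d$ and $r=-d'$, respectively, and with $u=e(v)$. If $e(v)=1$, let $G'$ join the two points of larger degree.

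If $d\ge0$, then $d\le v'/2$. Mark all points of $P'$ if $v'=v$, and all but two antipodal points if $v'=v+2$. If the $i$th marked point has position $j$ in $P'$, join the $i$th point of $P$ to the $d$ consecutive points starting at position $j-\lfloor d/2\rfloor$. When $v'=v$, take $G$ empty. When $v'=v+2$, exactly $2d$ points of $P'$ have degree $d-1=d'$ in $G'$. The other $v'-2d$ points have degree $d$, and we let $G$ be a perfect matching on them.

These matrices are banded with an absolute constant $\Delta$. For $v\le1$, use $F_0=F_1=-\beta+\epsilon(2-4I_\gamma)$ with $\gamma=-d'/(2N)$. In the other cases, the $i$th point of either part is run $2i+O(1)$. Use $F_0=-\beta+\epsilon(2-4I_\gamma)$ and $F_1=-\beta+4\epsilon I_{\gamma'}$, with $\gamma=\max(-d,0)/N$ and $\gamma'=\max(d,0)/N$. □

PROOF OF THEOREMS 1 AND 2. Lemmas 1–3 and Theorem 3 give an optimal design for $m\ge C_sN$, which is simple if $m\le M/2$.

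Suppose $M/2<m\le M-C_sN$. The matrix $\Gamma_{\rm all}$ of a complete design has constant off-diagonal entries. The map $\Gamma\mapsto\Gamma_{\rm all}-\Gamma$ is a bijection from the admissible matrices for $M-m$ to those for $m$. It preserves the variance of the off-diagonal entries, so it carries minimizers of (2) to minimizers. Deleting a simple optimal design with $M-m$ columns from a complete design therefore gives the required design. □

PROOF OF COROLLARIES 1 AND 2. In Corollary 1(i), all $\delta_{xy}$ with $x\ne y$ equal $\lambda$, and the columns are the parallel classes.

For Corollary 1(ii), note that $s-1$ divides $k-1$. Replacing $m$ by $m+t$ therefore leaves $\eta$ unchanged. The first term of (1) is $(s-1)m(m-t)/(2t)$, which increases by $m(s-1)$.

In Corollary 2, the matrix with constant off-diagonal entries $-m/(N-1)$ is admissible, with $P$ empty. It minimizes (2) and gives the stated value. □

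PROOF OF PROPOSITION 1. Take $k\equiv1\pmod{s-1}$ and $k\equiv\lfloor s/2\rfloor\pmod s$. Then $m$ is an integer, $\eta=(k-1)/(N-1)$, and the bound (1) equals $s-1$.

For any two columns, the $s^2$ integers $n_{ab}$ have mean $k/s$. Hence $\sum(n_{ab}-k/s)^2\ge\lfloor s^2/4\rfloor\ge(s^2-1)/4$. As $N\to\infty$,
$$A_2\ge\binom m2\frac{s^2(s^2-1)}{4N^2}\longrightarrow\frac{s^2(s+1)}{8(s-1)}.$$
The limit exceeds $s-1$, because $s^2(s+1)-8(s-1)^2=s(s-3)(s-4)+4(s-2)>0$. □

**6. Comparison and remaining cases.** Let $s$ be a prime power, $N=s^n$ and $t=(N-1)/(s-1)$. Xu and Wu [21] attain (1) when $m$ is within one of a multiple of $t$, and for all $m$ when $n=2$. Their simple designs have at most $t^2$ columns, and their methods give further isolated families. Theorem 1 removes the arithmetic conditions on $s$, $N$ and $m$, apart from the necessary condition $s\mid N$. It gives simple designs for all but $O(N)$ of the exponentially many possible values of $m$.

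The explicit constructions keep two practical advantages. They apply at small sizes, whereas our constant $C_s$ is very large. They also control the largest aliasing between two columns, whereas our designs contain columns that differ in only a few runs.

The range $t\le m<C_sN$ is not settled here. For $s=2$, its endpoint $m=N-1$ contains the Hadamard conjecture. For $s\ge3$, Proposition 1 shows that (1) is not the answer throughout this range. We do not know whether the threshold can be lowered to $(1+o(1))N/(s-1)$.
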